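# Finite time blow-up for the fractional Camassa–Holm equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that smooth solutions of the fractional Camassa–Holm equation can develop an infinite slope in finite time for every order $0<\alpha<2$ and every value of the linear dispersion, even when the initial momentum is positive. Klein and Oruc predicted this behavior for small $\alpha$, and it does not occur in the classical case $\alpha=2$. We also give two conditions under which large mass forces blow-up.

## 1. Introduction

This paper is concerned with the fractional Camassa–Holm equation

$$
u_t+\Lambda^\alpha u_t+\kappa u_x+b\,uu_x+\tfrac13\left[2\Lambda^\alpha(uu_x)+u\Lambda^\alpha u_x\right]=0,\qquad x\in\mathbb R. \tag{1.1}
$$

Here $b$ and $\kappa$ are real numbers, $0<\alpha<2$, and $\Lambda^\alpha=(-\partial_x^2)^{\alpha/2}$ is given by

$$
\Lambda^\alpha f(x)=c_\alpha\,PV\!\int\frac{f(x)-f(y)}{|x-y|^{1+\alpha}}\,dy,\qquad c_\alpha=\frac{\Gamma(1+\alpha)}{\pi}\sin\frac{\pi\alpha}{2}.
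$$

The function $m=u+\Lambda^\alpha u$ is called the momentum.

For $\alpha=2$, $b=3$ and $\kappa=2\omega$, equation (1.1) is the shallow water equation of Camassa and Holm [2]. Its singularities are well understood through the work of Constantin and Escher [4], [5] and McKean [15]. The sign of $m+\omega$ is preserved along characteristics, and solutions with $m+\omega>0$ stay smooth forever, however large they are. It is natural to ask what remains of this picture when $\alpha<2$.

The fractional equation was derived by Erbay, Erbay and Erkip [10] for long waves in a nonlocal elastic medium. After a change of frame and of units, their coefficients are $b=5/3$ and $\kappa=2/5$. Local well-posedness has been studied by Duruk Mutlubaş [9] and by Fan, Gao, Wang and Yan [11]. Klein and Oruc [13] computed solutions with $b=3$, $\kappa=2\omega$, and observed that for small $\alpha$ a cusp can form from data with $m+\omega>0$. Their Main Conjecture II asserts that, for $\alpha$ below some $\alpha_c(\omega)$, data of sufficiently large mass blow up in finite time. To our knowledge, no blow-up theorem for (1.1) was available for any $0<\alpha<2$.

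Two nearby problems have been treated by methods that do not carry over. In the Euler–Arnold equations of fractional Sobolev metrics the momentum is transported, which is used in blow-up proofs such as that of Bauer, Kolev and Preston [1]. Equation (1.1) has no such law. For weakly dispersive perturbations of Burgers' equation, singularities were obtained by Castro, Córdoba and Gancedo [3] and by Oh and Pasqualotto [16]. In those equations the nonlocal term is linear and of lower order, whereas in (1.1) it is quadratic and has the same scaling as $uu_x$.

Our main tool is a weighted inequality for this quadratic term. Testing against a singular power weight and closing a Riccati inequality by Cauchy–Schwarz is a technique of Córdoba, Córdoba and Fontelos [7]. See [3] and [8] for related arguments without symmetry. To handle the dispersion for small $\alpha$, we let the exponent of the weight vary slowly with the scale. In the last part we compare a virial identity with a bound on propagation, in the manner of Sideris [17].

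In Section 2 we show that, for all $0<\alpha<2$ and all $b,\kappa$, every sufficiently narrow profile blows up once its mass is at least $\kappa^2$. This includes profiles of positive momentum, so the predicted phenomenon occurs in the largest possible range, $\alpha_c(\omega)=2$. In Section 3 we treat all data whose mass is large compared with $\|m_0\|_{L^1}$ when $\alpha\le1$, and all large multiples of an arbitrary profile when $0<b<2$. We do not decide whether large multiples of a *wide* profile blow up when $b=3$, and we do not determine the shape of the singularity.

## 2. Blow-up for $0<\alpha<2$

We take real initial data in $H^\infty=\bigcap_s H^s(\mathbb R)$. Unless otherwise indicated, positive constants $c,C$ depend only on $\alpha$ and $b$. Multiplication of (1.1) by $u$ shows that

$$
E=E(u)=\int um\,dx=\|u\|_{L^2}^2+\|\Lambda^{\alpha/2}u\|_{L^2}^2
$$

is conserved. Our largeness assumptions will be lower bounds on $E$, so they hold in particular when the mass $\|u_0\|_{L^2}^2$ is large.

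The local theory is standard, and we recall the estimate behind it. Let $n\ge3$ be an integer, $\sigma=n+\alpha/2$ and $s=n+\alpha$. Pairing (1.1) with $\Lambda^{2\sigma}u$ produces the cubic terms

$$
\langle\Lambda^\sigma(uu_x),\Lambda^\sigma u\rangle,\qquad
\langle\Lambda^s(uu_x),\Lambda^su\rangle,\qquad
\langle\partial_x^n(u\Lambda^\alpha u_x),\partial_x^n\Lambda^\alpha u\rangle .
$$

Each is bounded by $C_n\|u_x\|_{L^\infty}\|u\|_{H^s}^2$. For the first two, use integration by parts and the commutator estimate $\|[\Lambda^r,u]u_x\|_{L^2}\le C_r\|u_x\|_{L^\infty}\|u\|_{H^r}$, $r>1$, of [12], [14]. For the third, use Leibniz' rule, integration by parts and the Gagliardo–Nirenberg inequalities. The difference of two solutions obeys a Gronwall inequality in $H^{\alpha/2}$, because the commutator of $\Lambda^\alpha\partial_x$ with an $H^\infty$ function has order $\alpha$.

Fourier truncation therefore gives a unique maximal solution in $C^1((-T_-,T_+);H^\infty)$, with the following properties:

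- $T_\pm$ have a positive lower bound that depends on $u_0$ but not on $\kappa$.
- If $T_+<\infty$, then $\int_0^{T_+}\|u_x\|_{L^\infty}dt=\infty$.
- $u(-x,-t)$ is a solution, and for $a>0$ the function $au(x,at)$ is a solution with $\kappa$ replaced by $a\kappa$.

**Theorem 2.1.** *Let $0<\alpha<2$, $b\in\mathbb R$, and let $f\not\equiv0$ be a real Schwartz function. There is $\ell_0=\ell_0(\alpha,b,f)>0$ with the following property. Let $0<\ell<\ell_0$, $a>0$, $\kappa\in\mathbb R$, and suppose that*

$$
u_0(x)=af(x/\ell)\qquad\text{or}\qquad m_0(x)=af(x/\ell).
$$

*If $E(u_0)\ge\kappa^2$, then $T_+<\infty$, and $\|u_x\|_{L^\infty}$ is unbounded on $[0,T_+)$.*

*Proof.* We begin by writing (1.1) as a conservation law. Define

$$
S(u)(x)=\frac{(1+\alpha)c_\alpha}{2}\iint_{p<x<q}\frac{(u(q)-u(p))^2}{(q-p)^{2+\alpha}}\,dp\,dq .
$$

Then

$$
S(u)\ge0,\qquad \int S(u)\,dx=\frac{1+\alpha}2\|\Lambda^{\alpha/2}u\|_{L^2}^2. \tag{2.1}
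$$

Differentiating, and then integrating by parts in $q$, we find

$$
\begin{aligned}
S(u)_x&=\frac{(1+\alpha)c_\alpha}{2}\,PV\!\int\frac{\operatorname{sgn}(q-x)\,(u(q)-u(x))^2}{|q-x|^{2+\alpha}}\,dq\\
&=c_\alpha\,PV\!\int\frac{(u(q)-u(x))\,u_x(q)}{|q-x|^{1+\alpha}}\,dq
=u\Lambda^\alpha u_x-\Lambda^\alpha(uu_x).
\end{aligned}\tag{2.2}
$$

Thus (1.1) is equivalent to

$$
m_t+F_x=0,\qquad F=\kappa u+\frac b2u^2+\frac12\Lambda^\alpha(u^2)+\frac13S(u). \tag{2.3}
$$

Let $X(t)$ be a characteristic, that is, $X'=u(X,t)$. Put

$$
U=u(X,t),\qquad v(y)=u(X+y,t)-U,\qquad \Phi=\frac12\Lambda^\alpha(v^2)+\frac13S(v).
$$

At the point $X+y$ we have

$$
F-Um=\kappa U+\frac{b-2}{2}U^2+\big(\kappa+(b-1)U\big)v+\frac b2v^2+\Phi, \tag{2.4}
$$

and hence

$$
\frac{d}{dt}\,m(X+y,t)=-\partial_y\Big[\big(\kappa+(b-1)U\big)v+\frac b2v^2+\Phi\Big]. \tag{2.5}
$$

We shall test (2.5) against the odd weights

$$
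\psi_R(y)=\operatorname{sgn}(y)\,|y|^{-\mu_0}\big(R^\varepsilon+|y|^\varepsilon\big)^{-\nu/\varepsilon}=R^{-\mu_1}\psi_1(y/R),\qquad \nu=\mu_1-\mu_0\ge0 .
$$

The following lemma fixes the parameters so that the contribution of $\Phi$ has a sign.

**Lemma 2.2.** *There are $\varepsilon>0$ and $\mu_0\le\mu_1$, depending only on $\alpha$, with*

$$
0<\mu_0<\alpha,\qquad \max(0,1-\alpha)<\mu_1<\min(1,2-\alpha),\qquad \mu_0=\mu_1\ \text{ if }\alpha\ge1,
$$

*such that the following holds for every $R>0$. We have $|\Lambda^\alpha\psi_R(y)|\le C|\psi_R(y)||y|^{-\alpha}$ for $y\ne0$. Moreover, if $v=g-g(0)$ with $g$ in the Schwartz class, then*

$$
\int\psi_R\,\Phi_y\,dy\ \ge\ c\,Q,\qquad\text{where}\quad Q=\int\frac{|\psi_R(y)|}{|y|^{1+\alpha}}\,v(y)^2\,dy. \tag{2.6}
$$

*Proof.* By scaling we may take $R=1$. Write $\psi=\psi_1$, with parameters in the stated ranges.

If $h$ is smooth and $h(0)=0$, a smooth truncation of $h$ to $|y|\lesssim\eta$ contributes $O(\eta^{2-\alpha-\mu_0})$ to $\int\psi\,\Lambda^\alpha h$. This tends to zero with $\eta$. We may therefore move $\Lambda^\alpha$ onto $\psi$ and use its pointwise values away from the origin. With $h=(v^2)_y$, an integration by parts gives

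$$
\int\psi\,\Lambda^\alpha(v^2)_y\,dy=-\int(\Lambda^\alpha\psi)'\,v^2\,dy.
$$

Symmetrizing the first formula in (2.2), we also get

$$
\int\psi\,S(v)_y\,dy=\frac{(1+\alpha)c_\alpha}{2}\iint_{p<q}\big(\psi(p)-\psi(q)\big)\frac{(v(q)-v(p))^2}{(q-p)^{2+\alpha}}\,dp\,dq .
$$

Since $\psi$ decreases on each half-line, the integrand is nonnegative when $p$ and $q$ have the same sign. For $p<0<q$ we use $(v(q)-v(p))^2\le2v(p)^2+2v(q)^2$. It follows that

$$
\int\psi\,\Phi_y\,dy\ge\int w[\psi](|y|)\,v(y)^2\,dy,
$$

where, for $y>0$,

$$
w[\psi](y)=-\frac12(\Lambda^\alpha\psi)'(y)-\frac{(1+\alpha)c_\alpha}{3}\int_0^\infty\frac{\psi(y)+\psi(z)}{(y+z)^{2+\alpha}}\,dz .
$$

We first compute $w$ on the powers $\phi_\mu=\operatorname{sgn}(y)|y|^{-\mu}$, with $0<\mu<\min(1,2-\alpha)$. The Fourier transform of homogeneous distributions gives

$$
\Lambda^\alpha\phi_\mu=\frac{\Gamma(1-\mu)\Gamma(\alpha+\mu)}{\pi}\Big[\sin\pi\Big(\mu+\frac\alpha2\Big)+\sin\frac{\pi\alpha}2\Big]\phi_{\mu+\alpha}.
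$$

Set $G(\mu)=\Gamma(1-\mu)\Gamma(1+\alpha+\mu)$. Since $\int_0^\infty z^{-\mu}(1+z)^{-2-\alpha}dz=G(\mu)/\Gamma(2+\alpha)$, the number $W(\mu)=w[\phi_\mu](1)$ satisfies

$$
\pi W(\mu)=G(\mu)\Big[\frac12\sin\pi\Big(\mu+\frac\alpha2\Big)+\frac16\sin\frac{\pi\alpha}2\Big]-\frac13G(0)\sin\frac{\pi\alpha}2 .
$$

The function $G$ is increasing on $[0,1)$ because $\log\Gamma$ is convex. For $0\le\mu\le\max(0,1-\alpha)$ we also have $\sin\pi(\mu+\alpha/2)\ge\sin(\pi\alpha/2)$. Hence $W(\mu)\ge c_\alpha/3$ in that range. By continuity, we can choose $\mu_1$ as in the statement so that $W\ge c_\alpha/4$ on $[0,\mu_1]$. We take $\mu_0=\mu_1$ if $\alpha\ge1$, and $\mu_0=\min(\mu_1,\alpha/2)$ otherwise.

It remains to choose $\varepsilon$. The local exponent

$$
\mu(y)=-\frac{y\psi'(y)}{\psi(y)}=\mu_0+\nu\frac{y^\varepsilon}{1+y^\varepsilon}
$$

lies in $[\mu_0,\mu_1]$, and $|(y\partial_y)^j\mu|\le C_j\varepsilon$ for $j\ge1$ and $\varepsilon\le1$. Consider $\psi^y(z)=\psi(yz)/\psi(y)$. For $z>0$ it is bounded by $\max(z^{-\mu_0},z^{-\mu_1})$. As $\varepsilon\to0$, the difference $\psi^y-\phi_{\mu(y)}$ tends to zero in $C^3_{\rm loc}(0,\infty)$, uniformly in $y>0$.

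Now $w$ is linear, and for odd $\phi$,

$$
|w[\phi](1)|+|\Lambda^\alpha\phi(1)|\le C\|\phi\|_{C^3[1/2,2]}+C\int_0^\infty\frac{|\phi(z)|}{(1+z)^{1+\alpha}}\,dz .
$$

For small $\varepsilon$ we conclude that

$$
\frac{y^{1+\alpha}\,w[\psi](y)}{\psi(y)}=w[\psi^y](1)\ge\frac{c_\alpha}{5},\qquad
\frac{y^{\alpha}\,|\Lambda^\alpha\psi(y)|}{\psi(y)}=|\Lambda^\alpha\psi^y(1)|\le C
$$

for all $y>0$. This proves the lemma. $\square$

From now on $0<R\le1$ and $\gamma=\mu_1+\alpha-1\in(0,1)$. The weights satisfy $|y^j\partial_y^j\psi_R|\le C_j|\psi_R|$ and

$$
|\psi_R|\le\min\big(|y|^{-\mu_1},R^{-\nu}|y|^{-\mu_0}\big),\qquad |\psi_R|\ge c|y|^{-\mu_1}\ \text{ for }|y|\ge R. \tag{2.7}
$$

By the derivative bounds, $\widehat{\psi_1}$ is smooth away from the origin. Since $\psi_1$ decreases strictly to zero on $(0,\infty)$, its sine transform is an alternating series with decreasing terms. Therefore

$$
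0<|\widehat{\psi_1}(\xi)|\le C|\xi|^{\mu_1-1},\qquad \xi\neq0. \tag{2.8}
$$

Fix an even smooth function $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put $\Psi=\chi\psi_R$, $\zeta=(1-\chi)\psi_R$, and

$$
J_R(x,t)=\int\Psi(y)\,m(x+y,t)\,dy,\qquad J(t)=J_R(X(t),t).
$$

The function $\zeta$ is bounded, and its derivatives are bounded in $L^2\cap L^\infty$, uniformly in $R$.

**Lemma 2.3.** *Along every characteristic,*

$$
J'\le-cQ+CR^{-\nu}\big(E+\kappa^2+U^2\big). \tag{2.9}
$$

*The odd kernel $K=\Psi+\Lambda^\alpha\Psi$ satisfies $|K(y)|\le C|y|^{-1-\gamma}$ and $\|K-\Lambda^\alpha\psi_R\|_{L^1}\le C$. For $0<r\le1$,*

$$
|J|\le Cr^{\frac{1-\gamma}2}Q^{1/2}+\Big|\int_{|y|>r}Kv\,dy\Big|. \tag{2.10}
$$

*Proof.* By (2.5),

$$
J'=-\int\Psi\Phi_y\,dy+\int\Psi'\Big[\big(\kappa+(b-1)U\big)v+\frac b2v^2\Big]dy .
$$

This expression and the right side of (2.9) depend continuously on $u(\cdot,t)\in H^4$. To compare them we may thus assume that $u(\cdot,t)$ is a Schwartz function. Lemma 2.2 then gives

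$$
-\int\Psi\Phi_y\,dy\le-cQ-\int\zeta'\Phi\,dy.
$$

Since $\Phi=\frac12\Lambda^\alpha(u^2)-U\Lambda^\alpha u+\frac13S(u)$, moving $\Lambda^\alpha$ onto $\zeta'$ and using (2.1) yields $|\int\zeta'\Phi|\le C(E+U^2)$.

Next, $|\Psi'|\le C|\psi_R|/|y|$. By (2.7) and $\mu_0<\alpha$,

$$
\int|\Psi'v|\,dy\le CQ^{1/2}\Big(\int_0^2\psi_R\,y^{\alpha-1}dy\Big)^{1/2}\le CR^{-\nu/2}Q^{1/2}.
$$

Splitting the integral at $|y|=\eta$, we also have

$$
\int|\Psi'|v^2\,dy\le C\eta^\alpha Q+C_\eta(E+U^2).
$$

A small choice of $\eta$ and Young's inequality prove (2.9).

For $|y|\le3$ we write $\Lambda^\alpha\Psi=\Lambda^\alpha\psi_R-\Lambda^\alpha\zeta$, where the last term is bounded. For $|y|\ge3$ we have $|\Lambda^\alpha\Psi|\le C|y|^{-1-\alpha}$. With Lemma 2.2 and (2.7), these facts give the $L^1$ bound and

$$
|K|\le C|\psi_R||y|^{-\alpha}\le C|y|^{-1-\gamma}.
$$

Finally, $J=\int Kv\,dy$, because $\Psi$ is odd and $v(0)=0$. Cauchy–Schwarz on $|y|<r$ gives (2.10), since $\int_0^r\psi_R\,y^{1-\alpha}dy\le Cr^{1-\gamma}$. $\square$

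We use Lemma 2.3 in the following way. Suppose that on a time interval $[t_0,t_0+\tau]$ there are constants $B,N$ with

$$
J'\le-cQ+B,\qquad \Big|\int_{|y|>r}Kv\,dy\Big|\le N.
$$

Then

$$
-J(t_0)\le C\Big(N+r^{\frac{1-\gamma}2}B^{1/2}+\frac{r^{1-\gamma}}{\tau}\Big). \tag{2.11}
$$

Indeed, whenever $-J$ exceeds a large multiple of the first two terms, (2.10) gives $J'\le-c\,r^{\gamma-1}J^2$. The condition then persists, and $J$ stays finite for a time $\tau$ only if $-J(t_0)\le Cr^{1-\gamma}/\tau$.

Two observations help in estimating $N$ and $B$. As $K$ is odd, $v(y)$ may be replaced by $u(X+y,t)$ in the integral over $|y|>r$. Also, averaging $U^2\le2v(y)^2+2u(X+y,t)^2$ over $\rho<y<2\rho$ gives

$$
U^2\le C\rho^{1+\gamma}Q+2E/\rho,\qquad R\le\rho\le1. \tag{2.12}
$$

We now evaluate $J_R$ on the data of the theorem, with $R=\ell$. Let $g=\Lambda^\alpha f$ for the first family and $g=f$ for the second. In both cases $g\in L^1\cap L^\infty$. We claim that the bounded continuous function

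$$
j(x)=\int\psi_1(y)\,g(x+y)\,dy
$$

is negative at some point $x_0$.

If $\int g\neq0$, then $g=f$, and $j(x)\sim-\operatorname{sgn}(x)|x|^{-\mu_1}\int f$ at infinity, which proves the claim. If $\int g=0$, then $\hat g(\xi)=O(|\xi|^{\min(\alpha,1)})$, so (2.8) gives $\hat j(\xi)\to0$ as $\xi\to0$. Hence $\int j\,e^{-\eta x^2}dx\to0$ as $\eta\to0$. If $j$ were nonnegative, it would vanish identically, which (2.8) excludes.

By dominated convergence, as $\ell\to0$ the two families satisfy, respectively,

$$
J_\ell(\ell x_0,0)=a\ell^{1-\alpha-\mu_1}\big(j(x_0)+o(1)\big),\qquad
J_\ell(\ell x_0,0)=a\ell^{1-\mu_1}\big(j(x_0)+o(1)\big).
$$

Let $\alpha'=\alpha$ if $\alpha<1$, and $\alpha'=1-\mu_1$ if $\alpha\ge1$. For the first family, $E\le C_fa^2\ell^{1-\alpha}$. For the second, $E\le C_fa^2\ell^{1+\alpha'}$, because $(1+|\xi|^\alpha)^{-1}\le|\xi|^{-\alpha'}$ and $\alpha'<1$.

Rescale amplitude and time so that $E=1$ and $|\kappa|\le1$. For both families and all small $\ell$ we obtain

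$$
-J_\ell(\ell x_0,0)\ge c_f\,\ell^{-\theta},\qquad \theta=\mu_1-\frac{1-\alpha'}2>0. \tag{2.13}
$$

Assume that $T_+=\infty$. We follow the characteristic issuing from $\ell x_0$ and let $\tau\to\infty$ in (2.11).

*The case $1\le\alpha<2$.* Here $\nu=0$. Using (2.12) with a small fixed $\rho$, we turn (2.9) into $J'\le-cQ+C$. With $r=1$ we may take $N=C$, since $\|u\|_{L^2}\le1$. So (2.11) gives $-J(0)\le C$, which contradicts (2.13) for small $\ell$.

*The case $0<\alpha<1$.* We use (2.12) with $\rho=\ell$. The factor $\ell^{1+\gamma-\nu}=\ell^{\alpha+\mu_0}$ is small, so (2.9) gives

$$
J'\le-cQ+C\ell^{-1-\nu}.
$$

Take $r=\lambda\ell\le1$ with $\lambda\ge1$. By Sobolev's inequality $\|u\|_{L^{2/(1-\alpha)}}\le C$, so Hölder's inequality allows us to take $N=Cr^{-\theta}$. Since $(\gamma+\nu)/2=\theta-\mu_0/2$, estimates (2.11) and (2.13) yield

$$
c_f\le C\lambda^{-\theta}+C\lambda^{1/2}\ell^{\mu_0/2}.
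$$

This is false if we fix $\lambda$ large and then take $\ell$ small. Theorem 2.1 is proved. $\square$

*Remark 2.4.* A positive $f$ in the second family gives blow-up with $m_0>0$, and hence with $m_0+\omega>0$ for every $\omega\ge0$. For $\alpha=2$, $b=3$ and $\kappa=0$, all such solutions are global [4]. The theorem therefore does not extend to $\alpha=2$. For $1<\alpha<2$ the energy keeps $u$ bounded, so the singularity is wave breaking in the usual sense.

## 3. The effect of large mass

We now drop the assumption that the datum is a rescaled profile. Both results of this section use the following a priori estimate. For $\alpha\le1$ it gives a bound on $\|u\|_{L^\infty}$ that the energy alone does not provide.

**Lemma 3.1.** *Fix $\beta=\frac12\min(\gamma,\alpha/2)$. Every solution defined on $[-T,T]$ satisfies*

$$
\|u_0\|_{C^\beta}\le C\Big(E^{1/2}+|\kappa|+\frac1T\Big).
$$

*Proof.* Let $A=E^{1/2}+|\kappa|$, and suppose $u\not\equiv0$. Choose $t_0$ maximizing $(T-|t|)\|u(t)\|_{C^\beta}$, and put

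$$
H=\|u(t_0)\|_{C^\beta},\qquad \tau=\tfrac12(T-|t_0|).
$$

Then $\|u(t)\|_{C^\beta}\le2H$ for $|t-t_0|\le\tau$. On this interval Lemma 2.3 allows us to take $B=CR^{-\nu}(A+H)^2$ and $N=CHr^{\beta-\gamma}$.

We apply (2.11) to every characteristic, with $r=\lambda R\le1$ and $\lambda\ge1$. We do the same for the solution $u(-x,2t_0-t)$, for which $J_R$ changes sign. The result is

$$
R^{\gamma-\beta}\|J_R(t_0)\|_{L^\infty}\le C\Big(\lambda^{\beta-\gamma}H+\lambda^{1/2}R^{\frac{\alpha+\mu_0}2-\beta}(A+H)+\frac\lambda\tau\Big).
$$

By the $L^1$ bound in Lemma 2.3, $J_R(x,t_0)$ differs by at most $CH$ from

$$
\int\Lambda^\alpha\psi_R(y)\,\big(u(x+y,t_0)-u(x,t_0)\big)\,dy .
$$

This is the Fourier multiplier with symbol $R^{-\gamma}|R\xi|^\alpha\widehat{\psi_1}(-R\xi)$, applied to $u(t_0)$. By (2.8) it can be inverted on $|\xi|\sim1/R$. The Littlewood–Paley piece of $u$ at that frequency therefore obeys

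$$
\|P_{1/R}u(t_0)\|_{L^\infty}\le CR^\gamma\big(\|J_R(t_0)\|_{L^\infty}+H\big).
$$

Given $\eta>0$, choose first $\lambda$ large and then $R_0$ small. For $R\le R_0$ we get

$$
R^{-\beta}\|P_{1/R}u(t_0)\|_{L^\infty}\le\eta H+C_\eta(A+1/\tau).
$$

The frequencies below $1/R_0$ contribute at most $C_\eta E^{1/2}$ to the $C^\beta$ norm. Hence $H\le C\eta H+C_\eta(A+1/\tau)$, and a small $\eta$ gives $H\le C(A+1/\tau)$. Finally, $T\|u_0\|_{C^\beta}\le2\tau H\le C(AT+1)$. $\square$

### 3.1. General data with $\alpha\le1$

Write $M=\|m_0\|_{L^1}$. When $m_0\ge0$, this is simply $\int u_0\,dx$. The ratio $E/M^2$ can be arbitrarily large exactly when $\int(1+|\xi|^\alpha)^{-1}d\xi=\infty$, that is, when $\alpha\le1$.

**Theorem 3.2.** *Let $0<\alpha\le1$ and $b\in\mathbb R$. There is $C_0=C_0(\alpha,b)$ such that every $u_0\in H^\infty$ with*

$$
E(u_0)>C_0M(M+|\kappa|)
$$

*satisfies $\min(T_-,T_+)\le C_0M/E$. If $u_0$ is even, then $T_+=T_-\le C_0M/E$.*

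*Proof.* For any $T<\min(T_-,T_+)$, Lemma 3.1 gives

$$
E\le M\|u_0\|_{L^\infty}\le CM\Big(E^{1/2}+|\kappa|+\frac1T\Big).
$$

If $C_0$ is large, then $CM(E^{1/2}+|\kappa|)\le E/2$, and so $T\le2CM/E$. For even data, uniqueness gives $u(x,t)=u(-x,-t)$. $\square$

### 3.2. Profiles of any width for $0<b<2$

The next range of $b$ contains the value $5/3$ of the elastic model. No condition on the shape or width of the datum is needed.

**Theorem 3.3.** *Let $0<\alpha<2$, $0<b<2$, and let $f\not\equiv0$ be a real Schwartz function. There is $a_0=a_0(\alpha,b,f)$ such that the solution with $u_0=af$ has $T_+<\infty$ whenever $a>a_0|\kappa|$. In particular, for $\kappa=0$ every nonzero Schwartz datum blows up.*

*Proof.* After rescaling, we must prove blow-up for $u_0=f$ and all small $|\kappa|$. In this proof, constants may also depend on $f$. Suppose that $|\kappa|\le1$ and $T_+=\infty$. Since $T_-$ is bounded below independently of $\kappa$, Lemma 3.1 gives

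$$
\|u(t)\|_{C^\beta}\le C,\qquad t\ge0. \tag{3.1}
$$

Let $\chi_L=\chi(\cdot/L)$ with $L\ge1$. We shall obtain incompatible upper and lower bounds for $\int_0^T\!\!\int\chi_LF\,dx\,dt$.

*The upper bound.* Define

$$
V(x,t)=\int_x^\infty m_0(y)\,dy+\int_0^tF(x,t')\,dt'.
$$

By (2.3), $V_x=-m$ and $V_t=F$. With $v$ as in Section 2, put $\mathcal D=c_\alpha\int v^2|y|^{-1-\alpha}dy$. Then $\Lambda^\alpha(v^2)(0)=-\mathcal D$. The inequality $(v(q)-v(p))^2\le2v(p)^2+2v(q)^2$ gives $S(v)(0)\le\mathcal D$. Thus $\Phi(0)\le-\mathcal D/6\le0$, and (2.4) at $y=0$ implies

$$
\frac d{dt}V(X(t),t)\le\kappa X'-\frac{2-b}2(X')^2 .
$$

Take the characteristic with $X(T)=x$, and let $d=x-X(0)$. Since $\int_0^T(X')^2dt\ge d^2/T$, we obtain a bound of Hopf–Lax type:

$$
\int_0^TF(x,t)\,dt\le\int_{x-d}^xm_0\,dy+\kappa d-\frac{(2-b)d^2}{2T}
\le\int_{x-d}^xm_0\,dy-\frac{(2-b)d^2}{4T}+\frac{\kappa^2T}{2-b}.
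$$

Let $D=2\sqrt{MT/(2-b)}$. If $|d|>D$, the first two terms on the right have a negative sum. In every case their sum is at most $\int_{|y-x|\le D}|m_0|\,dy$. Integration against $\chi_L$ gives

$$
\int_0^T\!\!\int\chi_LF\,dx\,dt\le2DM+CL\kappa^2T\le C\sqrt T+CL\kappa^2T. \tag{3.2}
$$

*The lower bound.* The pointwise identity of [6],

$$
2u\Lambda^\alpha u=\Lambda^\alpha(u^2)+c_\alpha\int\frac{(u(x)-u(y))^2}{|x-y|^{1+\alpha}}\,dy,
$$

shows that

$$
\int\chi_L\,u\Lambda^\alpha u\,dx=c_\alpha\iint_{p<q}\frac{\chi_L(p)+\chi_L(q)}2\,\frac{(u(q)-u(p))^2}{(q-p)^{1+\alpha}}\,dp\,dq+O(L^{-\alpha}).
$$

The quantity $\frac2{1+\alpha}\int\chi_LS(u)\,dx$ equals the same double integral, with $\frac12(\chi_L(p)+\chi_L(q))$ replaced by the mean of $\chi_L$ over $[p,q]$. These two weights differ by at most $C\min(1,(q-p)^2/L^2)$. The two integrals therefore differ by at most $CL^{-\alpha}\|u\|_{L^2}^2$. Since $b>0$ and $S\ge0$, we deduce from (2.3) that

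$$
\int\chi_LF\,dx\ge c_1\int\chi_L\,um\,dx-CL^{-\alpha}-C|\kappa|\sqrt L,\qquad c_1=\min\Big(\frac b2,\frac{1+\alpha}6\Big). \tag{3.3}
$$

We next show that the localized energy changes slowly. Put $h=(1+\Lambda^\alpha)^{-1}\partial_x[\Lambda^\alpha,\chi_L]u$. From (1.1) and (2.3), after integrating by parts,

$$
\frac d{dt}\int\chi_L\,um\,dx=\int\chi_L'\Big(\kappa u^2+\frac{2b}3u^3+\frac23u^2\Lambda^\alpha u\Big)dx+\frac23\int u^2(1+\Lambda^\alpha)h\,dx-\int Fh\,dx. \tag{3.4}
$$

To estimate $h$, write

$$
h=\frac1{2\pi}\int\widehat{\chi_L}(k)\,e^{ikx}\,q_k(-i\partial_x)u\,dk,\qquad
q_k(\xi)=\frac{i(\xi+k)\big(|\xi+k|^\alpha-|\xi|^\alpha\big)}{1+|\xi+k|^\alpha}.
$$

We have $|q_k|\le C|k|(1+|k|)^\alpha$ everywhere, and $|\xi^j\partial_\xi^jq_k|\le C_j|k|$ for $|\xi|\ge2(1+|k|)$. The first bound controls $q_k(-i\partial_x)u$ in $H^{\alpha/2}$. It also controls the frequencies $|\xi|\lesssim1+|k|$ in $L^\infty$, by Bernstein's inequality. The second bound and (3.1) allow us to sum the remaining dyadic pieces in $L^\infty$. Hence

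$$
\|h\|_{H^{\alpha/2}}+\|h\|_{L^\infty}\le C\int|\widehat{\chi_L}(k)|\,|k|(1+|k|)^3dk\le\frac CL .
$$

By (3.1) and conservation of energy, $\|u^2\|_{H^{\alpha/2}}\le C$ and $\|\chi_L'u^2\|_{H^{\alpha/2}}\le C/L$. Moreover, $F-\frac13S(u)$ is bounded in $H^{-\alpha/2}$, and $S(u)$ is bounded in $L^1$ by (2.1). Every term on the right of (3.4) is thus $O(1/L)$.

Combining this with (3.2) and (3.3), and dividing by $T$, we arrive at

$$
c_1\int\chi_L\,u_0m_0\,dx\le C\Big(T^{-1/2}+\frac TL+L^{-\alpha}+|\kappa|\sqrt L+\kappa^2L\Big),
$$

where $C$ is independent of $T$, $L$ and $\kappa$. As $L\to\infty$, the left side tends to $c_1E(f)>0$. We reach a contradiction by choosing first $T$ large, then $L$ large, and finally $|\kappa|$ small. $\square$
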